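\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\step}[2]{\par\smallskip\textsf{Step #1}: #2\par\smallskip}

\begin{document}

\title{The valency of $m$-Haar graphical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-Haar graphical representation ($m$-HGR) of a group $G$ is a regular $m$-partite graph whose automorphism group is isomorphic to $G$ and is semiregular with the $m$ parts as its orbits. Du, Feng, Xia and Yang determined the finite groups that have an $m$-HGR for $m\geq3$, using graphs of valency $2d+2$ or $3d+3$ when $G$ needs $d\geq4$ generators. In this paper we extend their classification to all groups and find the optimal bound on the valency up to an additive constant. We prove that a nontrivial group whose smallest generating sets have finite size $d$ has an $m$-HGR of every valency $k$ such that $mk$ is even and $2(d+\log_2d)/m+50\leq k<\sqrt{|G|}$. In contrast, every $m$-HGR of $C_2^d$ with $d\geq2$ has valency greater than $2(d+\log_2d)/m$. For $k\geq3$ and $m\geq7k-5$, we determine exactly the integers $d$ for which all $d$-generated groups have an $m$-HGR of valency $k$.

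\emph{Keywords}: $m$-Haar graphical representation; semiregular group; valency; voltage graph.

\emph{MSC2020}: 05C25, 20B25.
\end{abstract}

\section{Introduction}

How economically a group can be realized as the automorphism group of a graph is an old question. A \emph{graphical regular representation} (GRR) does so with a single regular orbit on vertices, and the list of finite groups having a GRR was completed by Godsil~\cite{Godsil}. Du, Feng and Spiga~\cite{DFS} treated regular graphs with $m$ regular orbits, and Morris and Spiga~\cite{MS} treated bipartite graphs whose two parts are regular orbits. The following notion of Du, Feng, Xia and Yang~\cite{DFXY} combines these two directions. We allow the group to be infinite.

\begin{definition}
Let $m\geq2$. An \emph{$m$-Haar graphical representation} ($m$-HGR) of a group $G$ is a regular graph $\Gamma$ such that $\Aut(\Gamma)\cong G$ is semiregular on the vertices and has exactly $m$ orbits, none of which contains an edge.
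\end{definition}

\begin{theorem}\label{ThmOld}\emph{(\cite[Theorem~1.5]{DFXY})}
For $m\geq3$, the finite groups with no $m$-HGR are precisely the following:
\begin{enumerate}[\rm(a)]
\item $C_1,\dots,C_5$, $C_2^2$ and the dihedral group of order $6$, if $m=3$;
\item $C_1$, $C_2$ and $C_3$, if $m=4$;
\item $C_1$ and $C_2$, if $m=5$;
\item $C_1$, if $6\leq m\leq9$.
\end{enumerate}
\end{theorem}

Write $d(G)$ for the least number of generators of $G$. When $d(G)=d\geq4$, the graphs constructed for Theorem~\ref{ThmOld} have valency $2d+2$ for odd $m$ and $3d+3$ for even $m$, however large $m$ is. Related work gives no smaller $m$-HGRs. Gan, Spiga and Xia~\cite{GSX} proved that, for fixed $m\geq3$, almost all $m$-partite $m$-Cayley graphs of a large finite group have no extra automorphisms, but these graphs are typically dense and are not required to be regular. Du~\cite{Du} recently obtained the analogue of Theorem~\ref{ThmOld} for oriented graphs. For Cayley graphs and digraphs of finitely generated groups with an element of large order, Leemann and de la Salle~\cite{LS} gave valency bounds that are polynomial in $d$. This suggests the following problem.

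\begin{problem}\label{Prob}
Given a group $G$ and an integer $m\geq3$, which valencies occur among the $m$-HGRs of $G$?
\end{problem}

Our main result shows that the valency can be prescribed, starting from the threshold
\[
\beta_m(d)=\frac{2(d+\log_2d)}{m}.
\]

\begin{theorem}\label{ThmMain}
Let $G$ be a nontrivial finitely generated group with $d(G)=d$, and let $m\geq3$ and $k$ be integers with $mk$ even. If
\[
\beta_m(d)+50\leq k<\sqrt{|G|},
\]
then $G$ has an $m$-HGR of valency $k$. If $d\geq20m$, then $50$ can be replaced by $6$.
\end{theorem}

For infinite $G$ the upper restriction on $k$ is void. The next theorem shows that the parity condition and the term $2d/m$ are needed for every group. It also shows that the whole threshold, including the logarithm, is best possible up to the additive constant for every $m\geq3$ and $d\geq2$.

\begin{theorem}\label{ThmLower}
Let $m\geq3$, and let $G$ be a group with $|G|\geq3$ that has an $m$-HGR of finite valency $k$. Then $mk$ is even, $d=d(G)$ is finite, and $k\geq2+2(d-1)/m$. If $G=C_2^d$, then $k>\beta_m(d)$.
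\end{theorem}

When there are many parts, we obtain an exact result.

\begin{theorem}\label{ThmExact}
Let $k\geq3$ and $m\geq7k-5$ be integers with $mk$ even. Then every group $G$ with $d(G)\leq m(k-2)/2$ has a connected $m$-HGR of valency $k$, whereas the free group of rank $m(k-2)/2+1$ has no $m$-HGR of valency $k$.
\end{theorem}

For example, every group with $d(G)=d$ has a cubic $m$-HGR for each even $m\geq\max\{16,2d\}$, and by Theorem~\ref{ThmLower} no group with $d\geq2$ has one for $m<2d-2$. Regular graphs with a prescribed finite group go back to Frucht~\cite{Frucht}; see~\cite{AGW} for their history. Our last theorem strengthens Theorem~\ref{ThmOld} in both its scope and its conclusion.

\begin{theorem}\label{ThmAll}
There is an absolute constant $C$ such that the following hold for every group $G$ and every integer $m\geq3$.
\begin{enumerate}[\rm(a)]
\item If $G$ is infinite, then $G$ has an $m$-HGR. Hence Theorem~$\ref{ThmOld}$ lists all groups with no $m$-HGR.
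\item If $G$ is not finitely generated, then all its $m$-HGRs have valency $|G|$.
\item If $G$ is finitely generated with $d(G)=d\geq1$ and has an $m$-HGR, then it has one of valency at most $\beta_m(d)+C$. One can take $C=52$ if $|G|>2^{12}$ or $m\geq23$, and $C=8$ if $d\geq20m$.
\end{enumerate}
\end{theorem}

The proofs use no computer calculation, and Theorem~\ref{ThmOld} is needed only for the second sentence of Theorem~\ref{ThmAll}(a). As for Problem~\ref{Prob}, we leave open the valencies $k\geq\sqrt{|G|}$ not covered above, and the exact least valency of an individual group.

Section~\ref{Sec2} sets up the notation and explains our method. Groups with few and with many generators, relative to $m$, are handled in Sections~\ref{Sec3} and~\ref{Sec4}, and the latter ends with the proof of Theorem~\ref{ThmMain}. Section~\ref{Sec5} contains the nonexistence results, and Theorem~\ref{ThmAll} is proved in Section~\ref{Sec6}.

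\section{Approach}\label{Sec2}

From now on $m\geq3$. We describe our graphs by voltage assignments, as in~\cite{GT}. Let $B$ be a loopless multigraph on $\{1,\dots,m\}$. Orient each edge $e$ arbitrarily and give it a \emph{voltage} $\tau(e)\in G$. A walk receives the factor $\tau(e)$ when it passes $e$ forwards and $\tau(e)^{-1}$ when it passes $e$ backwards. Its voltage is the product of these factors, written from right to left.

The \emph{derived graph} $\Gamma$ has the vertices $g_i=(g,i)$ with $g\in G$ and $1\leq i\leq m$. For each edge $e$ from $i$ to $j$ and each $g\in G$, it has an edge $\{g_i,(\tau(e)g)_j\}$ with \emph{label} $e$. Thus a walk from $i$ to $j$ with voltage $x$ lifts to a unique walk starting at $g_i$, and this lift ends at $(xg)_j$. Right multiplication embeds $G$ in $\Aut(\Gamma)$ as a semiregular group that is transitive on each set $G_i=G\times\{i\}$ and on the edges with a given label.

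A cycle of $B$ is \emph{short} if it has length $2$ or $3$, and \emph{balanced} if its voltage is $1$. The graph $\Gamma$ is simple if and only if no $2$-cycle is balanced, and then its triangles are the lifts of the balanced $3$-cycles. If $B$ is $k$-regular, $\Gamma$ is simple and $\Aut(\Gamma)=G$, then $\Gamma$ is an $m$-HGR of valency $k$. Conversely, every $m$-HGR of valency $k$ arises in this way, the vertices and edges of $B$ being the orbits of $G$ on vertices and edges.

\begin{notation}
We write $A=\Aut(\Gamma)$. A set $D$ of vertices of $B$ is \emph{invariant} if $A$ stabilizes $\bigcup_{i\in D}G_i$. A set $E$ of edges of $B$ is \emph{invariant} if $A$ permutes the edges of $\Gamma$ with labels in $E$. A vertex or an edge is invariant if the corresponding singleton is. Unions, intersections and differences of invariant sets are invariant.
\end{notation}

\begin{lemma}\label{LemRigid}
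Suppose that $\Gamma$ is simple, that every vertex of $B$ is invariant, and that the edges of $\Gamma$ with invariant labels form a connected spanning subgraph. Then $A=G$.
\end{lemma}

\begin{proof}
The edges at a vertex of $\Gamma$ have distinct labels. So an automorphism that fixes a vertex also fixes its neighbors in the given subgraph, and is therefore trivial. As $A$ stabilizes $G_1$ and $G$ is transitive on $G_1$, we get $A=G$.
\end{proof}

Call a sequence $x_1,\dots,x_c$ in $G$ \emph{dissociated} if no nonempty product $x_{i_1}^{\pm1}\cdots x_{i_\ell}^{\pm1}$ with distinct indices equals $1$. If $x_1,\dots,x_d$ generate $G$ and $d=d(G)$, then no $x_i$ lies in the subgroup generated by the others. In particular, this sequence is dissociated, and $|\langle x_1,\dots,x_c\rangle|\geq2^c$ for $c\leq d$.

Controlling automorphisms through triangles and minimal generating sets is a standard method, used in~\cite{DFXY}; triangles also play the main role in~\cite{LS}. However, putting a generator into a triangle costs an additional edge of $B$. Our key idea is to use triangles only in a small part of $B$, called the core, and to identify all remaining generators with about $\log_2d$ additional edges. The voltages of these edges are long products of generators, chosen according to a binary code. Long products, told apart by their word lengths, also appear in~\cite[Section~4]{Du}, where about one product is used for each generator.

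We first construct the core. Let $c\geq4$, let $x_1,\dots,x_c$ be dissociated, and put
\[
H=\langle x_1,\dots,x_c\rangle\quad\text{and}\quad n=m+c-1\geq6.
\]
Let $\Theta$ be the graph on $\{0,1,\dots,n\}$ whose edges are $\{0,1\}$, $\{0,3\}$ and all $\{a,b\}$ with $1\leq a<b\leq n$ and $b-a\leq2$. Define $\chi(a)\in\{1,\dots,m\}$ by $\chi(0)=2$ and $\chi(a)\equiv a\pmod m$ for $a\geq1$. Then $\chi$ is a proper coloring of $\Theta$. Put $\gamma(a)=1$ for $1\leq a\leq m$, and let $\gamma$ take the values $x_1,\dots,x_c$ on the $c$ other vertices.

The \emph{core} is the multigraph on $\{1,\dots,m\}$ that has, for each edge $\{a,b\}$ of $\Theta$ with $a<b$, an edge from $\chi(a)$ to $\chi(b)$ with voltage $\gamma(b)\gamma(a)^{-1}$. It has $2m+2c-3$ edges, and it contains a path $(1,2,\dots,m)$ all of whose voltages are $1$.

\begin{lemma}\label{LemCore}
Suppose that $B$ contains the core and that no short cycle through a non-core edge is balanced. Then $\Gamma$ is simple, and all vertices of $B$ and all core edges are invariant. Moreover, the edges of $\Gamma$ with core labels form a spanning subgraph whose components have the vertex sets $Hg\times\{1,\dots,m\}$ with $g\in G$.
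\end{lemma}

\begin{proof}
Consider a short cycle in the core. It passes edges $(a_1,b_1),\dots,(a_\ell,b_\ell)$ of $\Theta$ in turn, where $\ell\in\{2,3\}$ and $\chi(b_i)=\chi(a_{i+1})$ with subscripts modulo $\ell$. Its voltage is conjugate to a product of the $\ell$ factors $\gamma(a_{i+1})^{-1}\gamma(b_i)$, and different factors involve vertices of different colors. A factor with $a_{i+1}=b_i$ is trivial. Any other factor contributes one or two of the $x_j^{\pm1}$, and no index $j$ occurs twice in the product. Since the sequence is dissociated, the cycle is balanced if and only if $a_{i+1}=b_i$ for all $i$, that is, if and only if it comes from a triangle of $\Theta$. In particular, $\Gamma$ is simple.

For $g\in G$, the map $a\mapsto(\gamma(a)g,\chi(a))$ embeds $\Theta$ in $\Gamma$. Denote its image by $\Theta_g$. Each edge with a core label lies in exactly one $\Theta_g$, and the triangles of $\Gamma$ are exactly the triangles of the subgraphs $\Theta_g$. Any two edges of $\Theta$ are linked by a chain of triangles in which consecutive members share an edge. It follows that $A$ permutes the subgraphs $\Theta_g$.

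The graph $\Theta$ is asymmetric. Indeed, $3$ is its only vertex of valency $5$, and $0$ is the only neighbor of $3$ of valency $2$. So an automorphism fixes $3$ and $0$, then the other neighbor $1$ of $0$, then the remaining neighbor $2$ of $1$, and then $4,5,\dots,n$ in turn. Consequently, an element of $A$ taking $\Theta_g$ to $\Theta_h$ takes $(\gamma(a)g,\chi(a))$ to $(\gamma(a)h,\chi(a))$ for all $a$. This proves the invariance.

Finally, all core voltages lie in $H$. The connected graph $\Theta_g$ contains $\{g\}\times\{1,\dots,m\}$ and meets $\{x_jg\}\times\{1,\dots,m\}$ for each $j$. Hence the components are as stated.
\end{proof}

\begin{lemma}\label{LemBase}
Let $k$ be an integer with $mk$ even and $\nu:=\lfloor k/2\rfloor-2\lceil c/m\rceil-3\geq0$.
\begin{enumerate}[\rm(a)]
\item The core lies in a $k$-regular loopless multigraph $B$ on $\{1,\dots,m\}$ that has at least $\nu$ non-core edges between $i$ and $i+1$ for each $i$ modulo $m$.
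\item Suppose that $|H|>k^2$, and let $E$ be a set of non-core edges of $B$. Then $E$ can be given voltages in $H$ so that, in the union of $E$ and the core, no short cycle through an edge of $E$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil c/m\rceil+1$. For each $i$ modulo $m$, take $s$ copies of $\{i,i+2\}$ and $\lfloor k/2\rfloor-s$ copies of $\{i,i+1\}$. If $k$ is odd, then $m$ is even and we add a perfect matching. The resulting multigraph is $k$-regular. Since $n\leq sm$, the core needs at most $s$ of the copies of $\{i,i+2\}$ and at most $s+1$ of the copies of $\{i,i+1\}$. As $\lfloor k/2\rfloor-2s-1=\nu$, part~(a) follows.

For~(b), treat the edges of $E$ one at a time. The voltage of an edge from $i$ to $j$ has to differ from the voltages of the paths of length $1$ or $2$ from $i$ to $j$ that consist of core edges and edges already treated. There are at most $k^2$ such paths.
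\end{proof}

\section{Groups with a small generating set}\label{Sec3}

If the valency is large enough, then the core can carry all the generators.

\begin{proposition}\label{PropSmall}
Let $G$ be a finitely generated group and $c=\max\{d(G),4\}$. If $mk$ is even and $4\lceil c/m\rceil+6\leq k<\sqrt{|G|}$, then $G$ has an $m$-HGR of valency $k$.
\end{proposition}

\begin{proof}
Note that $k\geq10$, so $|G|>100$. A dissociated sequence of length at most $3$ can be extended by any element that is not a product of distinct terms with exponents $\pm1$. This excludes at most $1+6+24+48=79$ elements. Hence a generating sequence of length $d(G)$ extends to a dissociated sequence $x_1,\dots,x_c$, and we form the core with $H=G$. Take $B$ as in Lemma~\ref{LemBase}(a), and apply Lemma~\ref{LemBase}(b) to the set of all non-core edges. Then Lemmas~\ref{LemCore} and~\ref{LemRigid} give $A=G$.
\end{proof}

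When $m$ is large compared with $k$, a single balanced triangle suffices. The next proof is an instance of color refinement, and it gives the first half of Theorem~\ref{ThmExact}.

\begin{proposition}\label{PropExact}
Let $k\geq3$ and $m\geq7k-5$ with $mk$ even. Then every group $G$ with $d(G)\leq m(k-2)/2$ has a connected $m$-HGR of valency $k$.
\end{proposition}

\begin{proof}
Let $p$ be the odd member of $\{k-1,k\}$. For $i\in\mathbb Z$ put $v_i=2i$ and $u_i=2i+p$, and define a graph on $\mathbb Z$ by joining $u_i$ to $v_j$ whenever $0\leq j-i\leq k-1$. It is connected and $k$-regular, and adjacent integers differ by an odd number of absolute value at most $k$. Even translations are automorphisms. If $k$ is even, then the edges are all pairs with odd difference at most $k-1$, and every translation is an automorphism.

We can therefore reduce modulo $m$, obtaining a connected $k$-regular graph $X$ on $m$ vertices. It is simple and triangle-free because $m>3k$. Since $m-(6k-6)>k$, two integers in $[0,6k-6]$ are adjacent in $X$ if and only if they are adjacent in $\mathbb Z$. This interval contains $v_0,\dots,v_{3k-3}$ and $u_0,\dots,u_{2k-2}$.

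Form $B$ from $X$ by deleting the edges $\{u_0,v_0\}$ and $\{u_{k-1},v_k\}$ and adding the edges $\{u_0,u_{k-1}\}$ and $\{v_0,v_k\}$. Then $B$ is simple and $k$-regular. It is connected, as it contains the paths $(u_0,v_1,u_{-1},v_0)$ and $(u_{k-1},v_{k-1},u_1,v_k)$. In $X$, the only common neighbor of $u_0$ and $u_{k-1}$ is $v_{k-1}$, while $v_0$ and $v_k$ have none. Hence
\[
T=\{u_0,u_{k-1},v_{k-1}\}
\]
is the only triangle of $B$. Choose a spanning tree containing two edges of $T$, and give voltage $1$ to the tree and to the third edge of $T$. Give the remaining $m(k-2)/2$ edges voltages that generate $G$. Then $\Gamma$ is simple and connected, and $T$ is invariant.

Because $B$ is simple, the following rule holds: if a vertex set $D$ is invariant, then so is the set of vertices having a prescribed number of neighbors in $D$.

\step{1}{prove that $u_0$, $u_{k-1}$, $v_0$, $v_{k-1}$ and $v_k$ are invariant.}

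The set of vertices outside $T$ with a neighbor in $T$ is the invariant set
\[
N=R\cup\{v_1,\dots,v_{k-2}\}\cup\{v_{k+1},\dots,v_{2k-2}\},\quad\text{where }R=\{u_1,\dots,u_{k-2}\}.
\]
The only member of $N$ with no neighbor in $N$ is $v_{2k-2}$, which is therefore invariant. Its neighbors are $u_{k-1}\in T$ and the members of $S=\{u_k,\dots,u_{2k-2}\}$. Thus $u_{k-1}$ and $S$ are invariant.

The vertices with a neighbor in $S$ are $v_k,\dots,v_{3k-3}$. Among them, those with a neighbor in $N$ are $v_k,\dots,v_{2k-3}$, and of these only $v_k$ lies outside $N$. So $v_k$ is invariant. Its neighborhood is $R\cup\{u_k,v_0\}$, with $R\subseteq N$, $u_k\in S$ and $v_0\notin N\cup S$. Hence $R$ and $v_0$ are invariant. Finally, $v_{k-1}$ is the only member of $T$ with a neighbor in $R$. So $v_{k-1}$ is invariant, and then so is $u_0$.

\step{2}{prove that every vertex of $B$ is invariant.}

The graphs $X$ and $B$ differ only at four vertices, each of which is invariant. So the above rule remains valid when neighbors are counted in $X$. The vertices having exactly $k-1$ common neighbors with $v_j$ in $X$ are $v_{j-1}$ and $v_{j+1}$. Thus, if $v_{j-1}$ and $v_j$ are invariant, then so is $v_{j+1}$. Starting from $v_{k-1}$ and $v_k$, we find that every $v_j$ is invariant. So is every $u_i$, being the only common neighbor of $v_i$ and $v_{i+k-1}$ in $X$.

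\smallskip
As $B$ is simple, all its edges are now invariant, and Lemma~\ref{LemRigid} gives $A=G$.
\end{proof}

\section{Groups with a large generating set}\label{Sec4}

\begin{proposition}\label{PropLarge}
Let $G$ be a finitely generated group with $d(G)=d\geq20m$. If $mk$ is even and $\beta_m(d)+6\leq k<4d/m+10$, then $G$ has an $m$-HGR of valency $k$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_d$ generate $G$, and put
\[
L=\lceil\log_2d\rceil,\qquad q=\frac{mk}{2}-2m-d-L+2,\qquad c=\min\{q,2L+2\}.
\]
We have $d\geq60$, $L\geq6$ and $d>2^{L-1}$, and these give
\begin{equation}\label{EqRoom}
d-4m\geq4d/5>6L+7.
\end{equation}
The lower bound on $k$ gives $q>m+1$, so $4\leq c<d$. Form the core from $x_1,\dots,x_c$, and let $H=\langle x_1,\dots,x_c\rangle$.

\step{1}{choose $B$ and divide its edges.}

Since $mk/2\geq c+2m+d+L-2$, the number $\nu$ in Lemma~\ref{LemBase} satisfies
\[
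m\nu\geq\frac{mk}{2}-\frac m2-2(c+m-1)-3m\geq d+L-c-\frac{7m}{2}\geq d-L-2-4m>5L+5
\]
by~\eqref{EqRoom}. Take $B$ as in Lemma~\ref{LemBase}(a). Partition the $2$-subsets of $\{1,\dots,m\}$ into three classes, each containing at least $\lfloor m/3\rfloor\geq m/5$ of the $m$ pairs $\{i,i+1\}$. The pairs in each class then carry at least $L+2$ non-core edges.

The number of non-core edges is $(q-c)+(d-c+L+1)$, and $d-c+L+1\geq3(L+2)$ by~\eqref{EqRoom}. So we can choose a set $F$ of non-core edges with
\[
|F|=d-c+L+1
\]
such that the three classes divide $F$ into sets $F_1$, $F_2$, $F_3$ of size at least $L+2$ each.

Let $E$ be the set of the other $q-c$ non-core edges. If $E\neq\emptyset$, then $c=2L+2$, and so $|H|\geq2^c\geq4d^2>k^2$ because $k<4d/3+10<2d$. In this case give $E$ voltages in $H$ as in Lemma~\ref{LemBase}(b).

\step{2}{choose the voltages on $F$.}

Select distinct edges
\[
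y_1,\dots,y_L\in F_1,\qquad z_1,\dots,z_L\in F_2,\qquad e_0,u,w_1,\dots,w_L\in F_3,
\]
and put
\[
Y=\{y_1,\dots,y_L\},\quad Z=\{z_1,\dots,z_L\},\quad I_0=\{e_0\}\cup Y\cup Z,\quad F_0=F\setminus I_0.
\]
As $|F_0|=d-c-L\leq2^L$, there is an injection $\sigma$ from $F_0$ to the subsets of $\{1,\dots,L\}$ with $\sigma(u)=\{1,\dots,L\}$ and $\sigma(w_j)=\{j\}$ for all $j$. Let $n_j$ be the number of $f\in F_0$ with $j\in\sigma(f)$. After permuting $1,\dots,L$ and renumbering the $w_j$, we may assume that $n_1\geq\dots\geq n_L\geq2$. Extend $\sigma$ to $F$ by
\[
\sigma(e_0)=\emptyset,\qquad\sigma(y_j)=\{j\},\qquad\sigma(z_j)=\{1,\dots,j\},
\]
and let $I_j=\{f\in F\mid j\in\sigma(f)\}$ for $1\leq j\leq L$. Then $|I_j|=n_j+L-j+2$, whence
\begin{equation}\label{EqSizes}
|I_1|>|I_2|>\dots>|I_L|\geq4.
\end{equation}
Among the sets $I_0,\dots,I_L$, the edge $e_0$ lies only in $I_0$, the edge $w_j$ only in $I_j$, and the edge $y_j$ only in $I_0$ and $I_j$. The edge $u$ lies in all of them except $I_0$.

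Give the $d-c$ edges of $F\setminus(Y\cup\{e_0\})$ the voltages $x_{c+1},\dots,x_d$. Fix an order on $F$, and define first $\tau(y_1),\dots,\tau(y_L)$ and then $\tau(e_0)$ by the relations
\begin{equation}\label{EqRel}
\prod_{f\in I_j}\tau(f)=1\qquad(0\leq j\leq L).
\end{equation}

\step{3}{find independent sets of edges.}

Call $U\subseteq F$ \emph{independent} if, for each $f\in U$, the element $\tau(f)$ is not in the subgroup generated by $H$ and $\tau(U\setminus\{f\})$. We use the following criterion. Suppose that $I_0,\dots,I_L$ can be listed in some order so that each of them contains an edge, its \emph{pivot}, lying neither in $U$ nor in any earlier set of the list. Then $U$ is independent.

To see this, note that the $L+1$ pivots are distinct and that no set contains the pivot of a later set. Applying~\eqref{EqRel} in the order of the list, we express the voltage of each pivot through voltages of edges of $F$ that are not pivots. Hence $G$ is generated by $x_1,\dots,x_c$ and the voltages of those $|F|-L-1=d-c$ edges. This generating sequence has $d(G)$ terms, so none of its terms is redundant. As $U$ contains no pivot, the criterion follows.

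We claim that the following sets $U$ are independent:
\begin{enumerate}[\rm(i)]
\item $F\setminus(Y\cup\{e_0\})$;
\item $F_1\cup F_2\cup\{f\}$, for each $f\in F_3\setminus\{e_0\}$;
\item every subset of $F$ of size at most $3$.
\end{enumerate}
For~(i), list $I_1,\dots,I_L,I_0$ with pivots $y_1,\dots,y_L,e_0$.

For~(ii), begin with $I_0$ and the pivot $e_0$. If $f=w_j$ for some $j$, continue with $I_j$ and the pivot $u$. Then list the remaining sets $I_i$ with pivots $w_i$.

For~(iii), let $J=\{j\mid w_j\in U\}$. At most one $j\in J$ has $y_j\in U$. If there is one, begin with $I_j$ and any pivot in $I_j\setminus U$, which exists by~\eqref{EqSizes}. Continue with the other sets $I_j$ with $j\in J$, using the pivots $y_j$. Next list $I_0$. Its pivot is $e_0$ if $e_0\notin U$. Otherwise, as $L\geq3$, some index $i$ has $y_i,w_i\notin U$, and we take $y_i$. Finish with the sets $I_i$ with $1\leq i\leq L$ and $i\notin J$, using the pivots $w_i$.

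\step{4}{prove that $F_1$, $F_2$ and $F_3$ are invariant.}

A short cycle passes each of its edges once, and all voltages outside $F$ lie in $H$. So by~(iii), no short cycle through an edge of $F$ is balanced. Together with the choice of voltages on $E$, this shows that Lemma~\ref{LemCore} applies. Thus $\Gamma$ is simple, and all vertices of $B$ and all core edges are invariant.

The ends of an edge of $\Gamma$ are joined by a walk with core labels if and only if its label has voltage in $H$. By~(iii), the labels for which this fails are exactly those in $F$. Hence $F$ is invariant. Since membership of an edge of $F$ in $F_1$, $F_2$ or $F_3$ depends only on its ends, these three sets are invariant.

\step{5}{recover the relations from distances.}

For $U\subseteq F$, let $\Gamma_U$ be the spanning subgraph of $\Gamma$ formed by the edges with labels in the core or in $U$. Define the \emph{weight} of a walk in $\Gamma_U$ to be the number of its steps with labels in $U$.

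Suppose that $U$ is independent and that $I_j\setminus U=\{f\}$ for some $j\in\{0,\dots,L\}$, and put $I=I_j\setminus\{f\}$. By~\eqref{EqRel}, $\tau(f)$ is a product of the elements $\tau(e)^{-1}$ with $e\in I$, each occurring once. We can pass these edges backwards in the required order, moving between them along the core path with trivial voltages. So the ends of any edge labeled $f$ are joined by a walk in $\Gamma_U$ of weight $|I|$ that uses every label in $I$.

Conversely, every walk in $\Gamma_U$ joining these ends uses every label in $I$. For if it avoids some $e\in I$, then $\tau(f)$ lies in the subgroup generated by $H$ and $\tau(U\setminus\{e\})$. By~\eqref{EqRel} so does $\tau(e)$, contrary to independence.

Therefore the minimum weight of such a walk is $|I_j|-1$, and the labels from $U$ on a walk of minimum weight are exactly those in $I$. As $G$ is transitive on the edges with a given label, every edge with label in $I$ lies on a walk of minimum weight between the ends of some edge labeled $f$. Consequently,
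\begin{equation}\label{EqTest}
\text{if, in addition, $U$ and $f$ are invariant, then $I_j$ is invariant.}
\end{equation}

\step{6}{prove that every edge of $F$ is invariant.}

First let $U=F_1\cup F_2$, which is invariant, and independent by~(ii). We have $I_0\setminus U=\{e_0\}$, so the ends of an edge labeled $e_0$ are connected in $\Gamma_U$. By~(ii), this is false for every other label in $F_3$. Thus $e_0$ is invariant, and~\eqref{EqTest} shows that $I_0$ is invariant. So are $Y=I_0\cap F_1$, $Z=I_0\cap F_2$ and $F_0=F\setminus I_0$.

Next let $U=F\setminus(Y\cup\{e_0\})$, which is now known to be invariant, and is independent by~(i). For $1\leq j\leq L$ we have $I_j\setminus U=\{y_j\}$. By Step~5, the minimum weight of a walk in $\Gamma_U$ between the ends of an edge labeled $y_j$ is $|I_j|-1$. These numbers are distinct by~\eqref{EqSizes}, and $Y$ is invariant. Hence each $y_j$ is invariant, and then so is each $I_j$ by~\eqref{EqTest}. Since $\sigma$ is injective on $F_0$ and on $Z$, an edge in either of these two sets is determined by the sets $I_1,\dots,I_L$ that contain it. So every edge of $F$ is invariant.

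\smallskip
Finally, $H$ and $\tau(F)$ generate $G$, so $\Gamma_F$ is connected. Lemma~\ref{LemRigid} gives $A=G$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
Suppose first that $d<20m$ and $k\geq\beta_m(d)+50$. If $d\leq3$, then $4\lceil4/m\rceil+6\leq14<k$. If $d\geq4$, then
\[
4\lceil d/m\rceil+6<4d/m+10<2d/m+50\leq k.
\]
In both cases Proposition~\ref{PropSmall} applies. Now suppose that $d\geq20m$ and $k\geq\beta_m(d)+6$. Then Proposition~\ref{PropLarge} applies if $k<4d/m+10$, and Proposition~\ref{PropSmall} applies otherwise.
\end{proof}

\section{Nonexistence of $m$-HGRs of small valency}\label{Sec5}

\begin{lemma}\label{LemConn}
If $|G|\geq3$, then every $m$-HGR of $G$ is connected. If it is derived from $B$, then every element of $G$ is the voltage of a closed walk of $B$ at the vertex $1$.
\end{lemma}

\begin{proof}
Suppose that an $m$-HGR $\Gamma$ is disconnected. If a nontrivial automorphism stabilizes a component, then its restriction to that component, extended by the identity, is a nontrivial automorphism with a fixed vertex. This is impossible, so each component has $|G|\geq3$ distinct images. Interchanging two of them and fixing all other vertices again contradicts semiregularity. Hence $\Gamma$ is connected. A walk from $1_1$ to $g_1$ projects to a closed walk with voltage $g$.
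\end{proof}

The automorphism in the next proof is a lift of the kind studied in the theory of elementary abelian covers~\cite{MMP}; we construct it directly.

\begin{proof}[Proof of Theorem~$\ref{ThmLower}$]
Let $\Gamma$ be an $m$-HGR of valency $k$, derived from $B$. Then $B$ has $mk/2$ edges, so $mk$ is even. By Lemma~\ref{LemConn}, $B$ is connected and $G$ is a quotient of its fundamental group, which is free of rank
\[
r=mk/2-m+1.
\]
Hence $d\leq r$, that is, $k\geq2+2(d-1)/m$.

Now let $G=C_2^d$, written additively. The cycle space of $B$ over $\mathbb F_2$ has dimension $r$, and $z\mapsto\sum_ez_e\tau(e)$ maps it linearly onto $G$. The kernel $K$ has dimension $r-d$. Each edge $e$ defines a linear functional $z\mapsto z_e$ on $K$.

Suppose that two distinct parallel edges $e$ and $f$ define the same functional. For a closed walk in $\Gamma$, the vector counting its labels modulo $2$ lies in $K$. So the walk has an even number of steps with labels in $\{e,f\}$. Hence there is a function $\lambda\colon V(\Gamma)\to\mathbb F_2$ that changes its value exactly across the edges labeled $e$ or $f$. Put $a=\tau(e)+\tau(f)\neq0$, and define
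\[
\alpha\colon g_i\mapsto\big(g+\lambda(g_i)a\big)_i.
\]
Then $\alpha$ takes edges to edges, interchanging the labels $e$ and $f$ and preserving all others. It maps the neighborhood of each vertex onto the neighborhood of the image. As $\Gamma$ is connected and finite, $\alpha$ is surjective and hence an automorphism. Since $\lambda$ takes both values, $\alpha$ is nontrivial and fixes a vertex, a contradiction.

Thus two vertices of $B$ are joined by at most $2^{r-d}$ edges, and so
\[
(m-1)2^{r-d}\geq k>2d/m.
\]
Taking logarithms and using $m(m-1)<2^m$, we obtain $r-d>\log_2d+1-m$. Therefore $mk/2=r+m-1>d+\log_2d$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmExact}$]
The first assertion is Proposition~\ref{PropExact}. Suppose that the free group $G$ of rank $r=m(k-2)/2+1$ has an $m$-HGR $\Gamma$ of valency $k$, derived from $B$. By Lemma~\ref{LemConn}, the voltages map the fundamental group of $B$, which is also free of rank $r$, onto $G$. Finitely generated free groups are Hopfian, so this map is injective. Hence $\Gamma$ has no cycle and is the $k$-regular tree. Its automorphism group is not semiregular, a contradiction.
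\end{proof}

\section{Existence of $m$-HGRs for arbitrary groups}\label{Sec6}

Theorem~\ref{ThmMain} covers the finitely generated infinite groups. For the other infinite groups we need a theorem of Babai~\cite{Babai78}: every infinite group $G$ has a subset $S\subseteq G\setminus\{1\}$ such that the only automorphisms of the Cayley digraph with arcs $(g,sg)$, where $g\in G$ and $s\in S$, are the right translations. The idea of encoding such a digraph in three copies of $G$ comes from his work on posets~\cite{Babai80}.

\begin{proposition}\label{PropInf}
Every infinite group $G$ has an $m$-HGR for each $m\geq3$.
\end{proposition}

\begin{proof}
Take $S$ as in Babai's theorem. Passing to the complementary digraph if necessary, we may assume that $|S|=|G|$. Clearly $S\neq G\setminus\{1\}$. Let $\Gamma$ be the graph on $G\times\{1,\dots,m\}$ with the edges
\[
\{g_1,g_2\},\qquad\{g_1,(sg)_3\}\ \ (s\in S),\qquad\{g_i,h_{i+1}\}\ \ (g\neq h,\ 2\leq i<m),
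\]
where $g,h\in G$. Every vertex has valency $|G|$, and right multiplication embeds $G$ in $A=\Aut(\Gamma)$.

Each triangle has one vertex in each of $G_1$, $G_2$ and $G_3$. The edges $\{g_1,g_2\}$ lie in infinitely many triangles, while any other edge lies in at most one. So $A$ stabilizes $G_1\cup G_2$, and then, by taking neighborhoods, each of $G_3,\dots,G_m$. A vertex of $G_2$ has exactly one non-neighbor in $G_3$, whereas a vertex of $G_1$ has at least two. Hence $A$ stabilizes every $G_i$.

Now $g_2$ is the only neighbor of $g_1$ in $G_2$, and $g_{i+1}$ is the only non-neighbor of $g_i$ in $G_{i+1}$ for $2\leq i<m$. So an element of $A$ induces the same permutation of $G$ on every $G_i$. The edges between $G_1$ and $G_3$ show that this permutation is an automorphism of the Cayley digraph. It is therefore a right translation, and $A=G$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmAll}$]
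Part~(a) follows from Proposition~\ref{PropInf}. For~(b), the valency $\kappa$ of an $m$-HGR is infinite by Theorem~\ref{ThmLower}. Then $B$ has at most $\kappa$ closed walks, so $|G|\leq\kappa$ by Lemma~\ref{LemConn}. The reverse inequality is clear.

It remains to prove~(c). If $d\geq20m$, let $k$ be the least even integer with $k\geq\beta_m(d)+6$. Then $k<\beta_m(d)+8<4d/m+10$, and Proposition~\ref{PropLarge} applies.

If $|G|>2^{12}$, let $k$ be the least even integer with $k\geq\beta_m(d)+50$, so that $k<\beta_m(d)+52$. For $d\leq12$ we have $k\leq62<\sqrt{|G|}$. For $d\geq13$ we have $k<4d/3+52<2^{d/2}\leq\sqrt{|G|}$. So Theorem~\ref{ThmMain} applies.

If $|G|\leq2^{12}$ and $m\geq23$, then $d\leq12<m$, and Proposition~\ref{PropExact} gives an $m$-HGR of valency $4$. Finally, if $|G|\leq2^{12}$ and $m\leq22$, then any $m$-HGR of $G$ has valency at most $21\cdot2^{12}$. This completes the proof.
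\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW}
R. Akpanya, T. Goertzen and M. Wei\ss, Strong embeddings of regular graphs with prescribed automorphism groups, arXiv:2606.29768.

\bibitem{Babai78}
L. Babai, Infinite digraphs with given regular automorphism groups, \emph{J. Combin. Theory Ser. B} 25 (1978), 26--46.

\bibitem{Babai80}
L. Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} 11 (1980), 257--270.

\bibitem{Du}
J.-L. Du, On $m$-partite oriented semiregular representations of finite groups, arXiv:2605.20663.

\bibitem{DFS}
J.-L. Du, Y.-Q. Feng and P. Spiga, A classification of the graphical $m$-semiregular representation of finite groups, \emph{J. Combin. Theory Ser. A} 171 (2020), 105174.

\bibitem{DFXY}
J.-L. Du, Y.-Q. Feng, B. Xia and D.-W. Yang, The existence of $m$-Haar graphical representations, arXiv:2409.18716.

\bibitem{Frucht}
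R. Frucht, Graphs of degree three with a given abstract group, \emph{Canad. J. Math.} 1 (1949), 365--378.

\bibitem{GSX}
Y. Gan, P. Spiga and B. Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.

\bibitem{Godsil}
C. D. Godsil, GRRs for nonsolvable groups, in: \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, Amsterdam, 1981, 221--239.

\bibitem{GT}
J. L. Gross and T. W. Tucker, \emph{Topological Graph Theory}, Wiley, New York, 1987.

\bibitem{LS}
P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms, arXiv:1812.02199.

\bibitem{MMP}
A. Malni\v{c}, D. Maru\v{s}i\v{c} and P. Poto\v{c}nik, Elementary abelian covers of graphs, \emph{J. Algebraic Combin.} 20 (2004), 71--97.

\bibitem{MS}
J. Morris and P. Spiga, Haar graphical representations of finite groups and an application to poset representations, arXiv:2404.12658.

\end{thebibliography}

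\end{document}
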